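\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Sharp GNS constants for cubes and convex domains]{Sharp Gagliardo--Nirenberg--Sobolev constants for cubes and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benguria, Vallejos and Van Den Bosch conjectured that the Gagliardo--Nirenberg--Sobolev (GNS) constant for functions of zero average on a square is one quarter of the Euclidean constant, and is not attained. We prove this conjecture and its analogues in dimensions three and four, and we show that the analogue is false from dimension nine on. We also bound the GNS constant of a convex domain in terms of its volume and diameter. This bound is sharp in the plane, and sharp up to a factor five in every dimension.
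\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $p=2+4/d$, and $G(d)$ is the largest constant in the Gagliardo--Nirenberg--Sobolev inequality
\begin{equation}\label{eq:GNS}
\int_{\R^d}|\nabla u|^2\Big(\int_{\R^d}u^2\Big)^{2/d}\ge G(d)\int_{\R^d}|u|^p,\qquad u\in H^1(\R^d).
\end{equation}
A version of \eqref{eq:GNS} on cubes controls the gradient correction in Nam's Lieb--Thirring inequality \cite{Nam}. This led Benguria, Vallejos and Van Den Bosch \cite{BVV1} to study, for bounded domains $\Omega\subset\R^d$, the dilation invariant quantity
\begin{equation}\label{eq:var}
G(\Omega,d)=\inf\Big\{\frac{\int_\Omega|\nabla u|^2\,(\int_\Omega u^2)^{2/d}}{\int_\Omega|u|^p}\ :\ 0\ne u\in H^1(\Omega),\ \int_\Omega u=0\Big\}.
\end{equation}
For the cube $Q_d=(0,1)^d$ it is denoted by $G_Q(d)$.

They proved that $G_Q(d)\le G(d)/4$, that equality holds for $d=1$, and that a minimizer exists whenever the inequality is strict. They also gave lower bounds for cubes and, when $d\ge3$, a lower bound proportional to $(|\Omega|/\diam(\Omega)^d)^2$ for convex domains. On the basis of numerical evidence they conjectured that $G_Q(2)=G(2)/4$, with no minimizer. In the sequel \cite{BVV2} they showed that minimizers exist for smooth domains, long rectangles and cubes of dimension $d\ge10$. They also computed the constant of the right isosceles triangle, but the square remained open.

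Let $\omega_d$ be the volume of the unit ball and put
\[
K_d=\frac{G(d)}{d^2\omega_d^{2/d}},\qquad \gamma_d=\min\{16^{1-1/d},8\}\,K_d .
\]
The next theorem collects our results.

\begin{theorem}\label{thm:main}
The constants \eqref{eq:var} have the following properties.
\begin{enumerate}[i)]
\item For $d=2,3,4$ we have $G_Q(d)=G(d)/4$, and there is no minimizer.
\item For $d\ge9$ we have $G_Q(d)<G(d)/4$, and a minimizer exists.
\item For all $d$ we have $G(d)/(d+4)\le G_Q(d)\le\pi^2$, and $G_Q(d)\to\pi^2$ as $d\to\infty$.
\item For $d\ge2$, every bounded convex domain $\Omega\subset\R^d$ satisfies
\begin{equation}\label{eq:convex}
G(\Omega,d)\ge\gamma_d\,\frac{|\Omega|^{2/d}}{\diam(\Omega)^2}.
\end{equation}
The constant $\gamma_2=G(2)/\pi$ is sharp: equality holds for all circular sectors of angle at most $\pi/3$. In no dimension can $\gamma_d$ be replaced by $5\gamma_d$.
\end{enumerate}
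\end{theorem}

We do not decide whether $G_Q(d)=G(d)/4$ for $5\le d\le8$. In point ii) the new case is $d=9$. We also find $G(\Omega,2)$ for all triangles, and for rectangles of aspect ratio at most $8/\pi$ (Corollary~\ref{cor:polygons}).

The main tool is a linear map from functions of zero average on an interval to functions on the half-line. It reduces \eqref{eq:var} to \eqref{eq:GNS} with no loss in the constant, provided that $\Omega$ satisfies a suitable isoperimetric inequality. Section~\ref{sec:convex} introduces this map and proves point iv). Section~\ref{sec:low} proves point i), except for an isoperimetric lemma for $Q_4$ that is left to the appendix. Points ii) and iii) are proved in Section~\ref{sec:high}.

We close the introduction by listing the known results that we use. Let $I_\Omega(v)$ be the least relative perimeter of a subset of $\Omega$ of volume $v$, and write $I_d=I_{Q_d}$. A small ball about a vertex of $Q_d$ has relative perimeter $c_dv^{1-1/d}$, where
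\[
c_d=\tfrac d2\,\omega_d^{1/d},\qquad c_2^2=\pi,\quad c_3^3=\tfrac{9\pi}2,\quad c_4^4=8\pi^2,\qquad c_d^2K_d=\frac{G(d)}4 .
\]
The function $I_d^{d/(d-1)}$ is concave \cite{Ku,RV} and symmetric about $1/2$. With $\Phi$ the standard normal distribution function, the inequalities of Hadwiger \cite{Ha} and Barthe--Maurey \cite{BM} read
\begin{equation}\label{eq:HBM}
I_d(v)\ge4v(1-v),\qquad I_d(\Phi(x))\ge e^{-x^2/2}.
\end{equation}
A rectangle $\Omega$ with shorter side $a$ has $I_\Omega(v)=\min\{\sqrt{\pi v},a\}$ for $v\le|\Omega|/2$; see \cite{HHM,Ros}. Milman \cite{Mi2} proved that $I_3(v)=c_3v^{2/3}$ for $v\le0.12$. The complete profile,
\begin{equation}\label{eq:I3}
I_3(v)=\min\{c_3v^{2/3},\sqrt{\pi v},1\},\qquad v\le1/2,
\end{equation}
was established in two recent preprints \cite{OA,DLL}. We use \eqref{eq:I3} only for the case $d=4$ of point i). Everything else rests on published work.

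The Neumann Laplacian $\Delta$ of $Q_d$ has spectral gap $\pi^2$. By \cite{We} and tensorization, it satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le2\pi^{-2}\int|\nabla f|^2$. This implies hypercontractivity and reverse hypercontractivity \cite{Ba,MOS}: with $z=e^{-\pi^2\tau}$ and $f,g\ge0$,
\begin{equation}\label{eq:hyper}
\norm{e^{\tau\Delta}f}_{1+z^{-2}}\le\norm f_2,\qquad
\langle f,e^{\tau\Delta}g\rangle\ge\norm f_{1-z}\norm g_{1-z}.
\end{equation}
Finally, for $d\ge3$ H\"older's inequality gives $G(d)\ge S_d$, where $S_d=d(d-2)|\mathbb S^d|^{2/d}/4$ is the Sobolev constant.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$d$ & lower bound of \cite{BVV1} & Theorem~\ref{thm:main} & $G(d)/4$\\ \hline
2 & 0.40 & $=G(2)/4$ & 1.46\\
3 & 0.71 & $=G(3)/4$ & 2.39\\
4 & 0.63 & $=G(4)/4$ & 3.37\\
5 & 0.69 & $\ge1.94$ & 4.37\\ \hline
\end{tabular}
\medskip
\caption{Bounds on $G_Q(d)$. The numerical values of $G(d)$ come from \cite{BVV1} and play no role in our proofs.}
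\end{table}

\section{Estimates for convex domains}\label{sec:convex}

The following criterion turns an isoperimetric inequality into a GNS inequality.

\begin{theorem}\label{thm:criterion}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with $|\Omega|=1$. Suppose that, for some $c>0$ and all $s\in(0,1)$,
\begin{equation}\label{eq:criterion}
I_\Omega(s)^2\ge c^2\,\big(s(1-s)\big)^{2-2/d}\big(s^{4/d}+(1-s)^{4/d}\big).
\end{equation}
Then the quotient in \eqref{eq:var} is strictly larger than $c^2K_d$ for every admissible $u$.
\end{theorem}

For $d\le4$ the last factor in \eqref{eq:criterion} is at most one.

Let $u^*:(0,1)\to\R$ be the nonincreasing rearrangement of $u\in H^1(\Omega)$, with signs retained. It is locally absolutely continuous and obeys the P\'olya--Szeg\H o inequality (see \cite{CEG})
\begin{equation}\label{eq:PS}
\int_\Omega|\nabla u|^2\ge\int_0^1I_\Omega(s)^2\,{u^*}'(s)^2\di s .
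\end{equation}
For the radial function $w(\omega_d|x|^d)$, inequality \eqref{eq:GNS} becomes
\begin{equation}\label{eq:half}
\int_0^\infty t^{2-2/d}w'^2\di t\,\Big(\int_0^\infty w^2\di t\Big)^{2/d}\ge K_d\int_0^\infty|w|^p\di t .
\end{equation}
We connect \eqref{eq:PS} with \eqref{eq:half} by the substitution that Doob \cite{Do} used to pass from the Brownian bridge to Brownian motion. For $\varphi\in L^2(0,1)$ with zero average, define
\[
U(s)=\int_0^s\varphi,\qquad W(t)=(1+t)\,U\Big(\frac t{1+t}\Big),\qquad T\varphi=W'.
\]

\begin{lemma}\label{lem:T}
The map $T$ is a linear isometry into $L^2(0,\infty)$. If $\varphi\ne0$ is nonincreasing, locally absolutely continuous and in $L^p$, then $w=T\varphi$ is nonnegative and nonincreasing, and
\begin{align}
\int_0^\infty t^{2-2/d}w'^2\di t&=\int_0^1s^{2-2/d}(1-s)^{2+2/d}\varphi'^2\di s,\label{eq:energy}\\
\int_0^\infty w^p\di t&>\int_0^1\varphi_+^p\di s.\label{eq:major}
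\end{align}
\end{lemma}

\begin{proof}
With $s=t/(1+t)$ we have $\di t=(1-s)^{-2}\di s$ and
\begin{equation}\label{eq:w}
w(t)=U(s)+(1-s)\varphi(s)=\int_s^1\big(\varphi(s)-\varphi(r)\big)\di r .
\end{equation}
Therefore
\[
\int_0^\infty w^2\di t=\int_0^1\Big(\varphi+\frac U{1-s}\Big)^2\di s=\int_0^1\varphi^2\di s+\Big[\frac{U^2}{1-s}\Big]_0^1 .
\]
The boundary term vanishes, since $U(s)^2\le(1-s)\int_s^1\varphi^2$. If $\varphi$ is nonincreasing, \eqref{eq:w} gives $w\ge0$ and $w'(t)=(1-s)^3\varphi'(s)\le0$, and \eqref{eq:energy} follows.

Let $a=|\{\varphi>0\}|\in(0,1)$. As $U$ is concave and $U(0)=0$, we have $U(t/(1+t))\ge U(t)/(1+t)$. In other words,
\[
\int_0^tw\ge\int_0^t\varphi\qquad\text{for }0\le t\le a .
\]
The Hardy--Littlewood--P\'olya majorization theorem yields $\int_0^aw^p\ge\int_0^a\varphi^p$. Moreover $w\ge U(a)>0$ on $(a,a/(1-a))$, which proves \eqref{eq:major}.
\end{proof}

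\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:T} for $\varphi=u^*$, together with \eqref{eq:half}, gives
\[
K_d\int_\Omega u_+^p<\Big(\int_\Omega u^2\Big)^{2/d}\int_0^1s^{2-2/d}(1-s)^{2+2/d}\,{u^*}'(s)^2\di s .
\]
The choice $\varphi(s)=-u^*(1-s)$ gives the same bound for $u_-$, with $s$ and $1-s$ exchanged in the weight. By \eqref{eq:criterion} the sum of the two weights is at most $I_\Omega^2/c^2$. Add the two bounds and use \eqref{eq:PS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iv)]
Let $|\Omega|=1$, $D=\diam(\Omega)$ and $\alpha=1-1/d\ge1/2$. Milman's isoperimetric inequality for convex domains \cite[Corollary 1.4, Case 3, and Section 6]{Mi1} can be written as
\[
D\,I_\Omega(v)\ge\inf_{\xi\ge0}\ \ell_\xi(v)^\alpha\int_0^1\ell_\xi^{-\alpha}\di s,\qquad \ell_\xi(s)=s(\xi+1)^d+(1-s)\xi^d,
\]
for $v\le1/2$. For $\ell=\ell_\xi$, the Jensen and Cauchy--Schwarz inequalities give
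\[
\Big(\int_0^1\ell^{-\alpha}\Big)^{1/\alpha}\ge\Big(\int_0^1\ell^{-1/2}\Big)^2=\frac4{\big(\sqrt{\ell(0)}+\sqrt{\ell(1)}\big)^2}\ge\frac{4v(1-v)}{\ell(v)} .
\]
Hence $I_\Omega(v)\ge(4v(1-v))^\alpha/D$. Since $s^{4/d}+(1-s)^{4/d}\le\max\{1,2^{1-4/d}\}$, condition \eqref{eq:criterion} holds with $c^2=\min\{16^{1-1/d},8\}/D^2$. This proves \eqref{eq:convex}.

Now let $\Omega$ be the intersection of the ball $B(0,D)$ with a circular cone of vertex $0$ and aperture at most $\pi/3$. Its diameter is $D$. Concentrate compactly supported radial functions at the vertex and subtract their averages, as in \cite[Section 4]{BVV1}. This gives
\[
G(\Omega,d)\le\Big(\frac{|\Omega|}{\omega_dD^d}\Big)^{2/d}G(d)=d^2K_d\frac{|\Omega|^{2/d}}{D^2}.
\]
Here $d^2K_d=\gamma_d$ for $d=2$, and $d^2K_d<2\gamma_d$ for $d=3$. For $d\ge4$ we have $|\mathbb S^d|/\omega_d\ge4\ge(1-2/d)^{-d/2}$, so $G(d)\ge S_d$ implies $K_d\ge1/4$ and $\gamma_d\ge2$. On the other hand, testing with $\cos(\pi x_1)$ on thin cylinders of unit length shows that the best constant in \eqref{eq:convex} is at most $\pi^2<10$.
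\end{proof}

\section{Sharp GNS inequalities for cubes in low dimensions}\label{sec:low}

Recall that $G_Q(d)\le G(d)/4=c_d^2K_d$. To prove point i) of Theorem~\ref{thm:main}, we show that every admissible function has a quotient strictly above this value. The square is covered by the first statement below.

\begin{corollary}\label{cor:polygons}
If $\Omega$ is a rectangle of aspect ratio at most $8/\pi$, then $G(\Omega,2)=G(2)/4$. If $\Omega$ is a triangle with smallest angle $\theta$, then $G(\Omega,2)=\theta G(2)/(2\pi)$. In neither case is there a minimizer.
\end{corollary}

\begin{proof}
The upper bounds come from concentration at a corner \cite[Theorem 1.2]{BVV2}. Normalize $|\Omega|=1$. For $d=2$ and $c^2=\pi$, the right side of \eqref{eq:criterion} is at most $\pi\min\{s,1-s,1/8\}$. The shorter side of the rectangle satisfies $a^2\ge\pi/8$, so Theorem~\ref{thm:criterion} applies.

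For the triangle it suffices to show that $I_\Omega(s)^2\ge2\theta\min\{s,1-s\}$. The relative boundary of a generic polygonal set $E$ consists of disjoint closed curves and arcs, of lengths $L_j$. Each of them, together with at most two sides, encloses a region $R_j$. The isoperimetric inequality in a convex sector \cite{LP} gives $L_j^2\ge2\theta|R_j|$. Since $1_E+\sum_j1_{R_j}$ is constant modulo $2$, the $R_j$ cover $E$ or its complement, and the claim follows.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:criterion} also works on closed surfaces. The round sphere and the square torus of unit area satisfy $I(s)^2\ge4\pi s(1-s)$. On both, the sharp constant in Ladyzhenskaya's inequality $\norm u_4^4\le C\norm{\nabla u}_2^2\norm u_2^2$ for real functions of zero average is therefore $C=1/G(2)\approx0.171$. The bound in \cite{ILZ} is $3\pi/32\approx0.295$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) for $d=3$]
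By Theorem~\ref{thm:criterion}, it is enough that the concave function $\psi=(I_3/c_3)^{3/2}$ satisfies $\psi(v)\ge v(1-v)$ on $[0,1/2]$. On $[0,0.12]$ we have $\psi(v)=v$ by \cite{Mi2}. Taking $x=-1/2$ and $x=0$ in \eqref{eq:HBM}, and noting that $\Phi(-1/2)<0.31$, we get $\psi(0.31)\ge0.22$ and $\psi(0.5)\ge0.265$. Now compare $\psi$, at the endpoints, with the tangent $\tau^2+(1-2\tau)v$ of $v(1-v)$. It lies above this tangent on $[0.12,0.31]$ for $\tau=0.235$, and on $[0.31,0.5]$ for $\tau=0.38$.
\end{proof}

For $Q_4$, condition \eqref{eq:criterion} with $c=c_4$ fails at $s=1/2$. However, $I_4^2$ still dominates each of its two summands.

\begin{lemma}\label{lem:iso}
For all $v\in(0,1)$ we have $I_4(v)\ge c_4\,v^{3/4}(1-v)^{5/4}$.
\end{lemma}

The proof is in the appendix. To exploit this weaker bound, we separate positive and negative parts in the dual problem. For $\mu>0$ and $f,g\in L^2(Q_4)$, put
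\[
B(f,g)=\int_0^\infty e^{-\mu\tau}\Big(\langle f,e^{\tau\Delta}g\rangle-\int f\int g\Big)\di\tau .
\]
This is the form of $(-\Delta+\mu)^{-1}$ with the constant mode removed. Thus $B(f,f)^{1/2}$ is the supremum of $\langle f,h\rangle$ over all $h$ of zero average with $\norm{\nabla h}_2^2+\mu\norm h_2^2=1$.

\begin{lemma}\label{lem:positive}
Let $0<S\le\frac34(\mu G(4)^2)^{1/3}$ and let $f\in L^2(Q_4)$ be nonnegative. Then
\[
S\,B(f,f)\le\big(\norm f_{3/2}^3-\norm f_1^3\big)^{2/3}.
\]
\end{lemma}

\begin{proof}
Take $h$ as above and set $w=Th^*$. By Lemmas~\ref{lem:T} and~\ref{lem:iso}, \eqref{eq:PS} and \eqref{eq:half}, we have $\norm{\nabla h}_2^2\norm h_2\ge\frac14G(4)\norm w_3^3$. The arithmetic-geometric mean inequality then gives
\[
1\ge3\Big(\frac\mu4\norm{\nabla h}_2^4\norm h_2^2\Big)^{1/3}\ge S\norm w_3^2 .
\]
Let $F=T(f^*-\int f^*)$. Since $T$ is an isometry,
\[
\langle f,h\rangle\le\int_0^1f^*h^*=\int_0^\infty Fw\le S^{-1/2}\norm F_{3/2}.
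\]
It remains to prove that $\norm F_{3/2}^3\le\norm f_{3/2}^3-\norm f_1^3$.

By approximation in $L^2$ and Fatou's lemma, we may assume that $f^*$ is smooth, positive and strictly decreasing on $[0,1]$. We write $f$ for $f^*$, and define
\[
m(s)=\frac1{1-s}\int_s^1f,\qquad N(s)=\frac1{1-s}\int_s^1f^{3/2},\qquad D=N^2-m^3>0 .
\]
By \eqref{eq:w}, $F=(1-s)(f-m)$. So we have to show that
\begin{equation}\label{eq:clarkson}
\int_0^1(1-s)^{-1/2}(f-m)^{3/2}\di s\le\sqrt{D(0)} .
\end{equation}
From $(1-s)m'=m-f$ and $(1-s)N'=N-f^{3/2}$ we obtain
\[
Z:=-\big((1-s)D\big)'=2Nf^{3/2}-N^2-3m^2f+2m^3 .
\]
We claim that $Z\ge2\sqrt D\,(f-m)^{3/2}$. By homogeneity, assume that $f(s)=1$ at the point in question. Then $m^{3/2}\le N\le m\le1$. As $Z$ is increasing in $N$, we have $Z\ge m^{3/2}(1-\sqrt m)^2(2+\sqrt m)\ge0$. The claim now follows from the identity
\[
Z^2-4D(1-m)^3=(m-N)^3(4-N-3m).
\]
Hence the integrand in \eqref{eq:clarkson} is at most $-\big(\sqrt{(1-s)D}\big)'$, and integration finishes the proof.
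\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i) for $d=4$]
Here $p=3$. Suppose that $u$ has zero average, that $\norm u_3=1$, and that its quotient is at most $G(4)/4$. Put
\[
M=\norm u_2^2,\qquad\mu=\frac{\norm{\nabla u}_2^2}{2M},\qquad\kappa=\frac\mu{\pi^2}\ge\frac12,\qquad S=\norm{\nabla u}_2^2+\mu M=3\mu M .
\]
Our assumption reads $2\mu M^{3/2}\le G(4)/4$, which is exactly the hypothesis on $S$ in Lemma~\ref{lem:positive}. A Gaussian in \eqref{eq:GNS} shows that $G(4)\le9\pi/2$. Therefore
\begin{equation}\label{eq:kappa}
(3M)^{3/2}\kappa\le\frac{27\sqrt3}{16\pi}<0.931 .
\end{equation}

Let $f=u_+^2$ and $g=u_-^2$. Both are nonzero, and they lie in $L^2$ by Sobolev's inequality. Write
\[
X=\norm f_{3/2},\quad Y=\norm g_{3/2},\quad x=\norm f_1,\quad y=\norm g_1,\quad\zeta=\frac{xy}{XY},
\]
so that $X^{3/2}+Y^{3/2}=1$ and $x+y=M$. We have $1=\langle f-g,u\rangle^2\le S\,B(f-g,f-g)$. Lemma~\ref{lem:positive} then gives
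\begin{equation}\label{eq:contra}
1\le(X^3-x^3)^{2/3}+(Y^3-y^3)^{2/3}+2C,\qquad C=-S\,B(f,g).
\end{equation}

\emph{Step 1: $C\ge xy$.} Let $\xi=X^{3/2}$ and $\xi'=Y^{3/2}=1-\xi$. The arithmetic-geometric mean inequality gives
\[
(X^3-x^3)^{2/3}\le\frac13\Big(2\Big(\xi-\frac{x^3}\xi\Big)+\xi^2\Big),\qquad
xy\le\frac13\Big(\frac{x^3}\xi+\frac{y^3}{\xi'}+\xi\xi'\Big),
\]
and the analogous bound for $(Y^3-y^3)^{2/3}$. Adding them, we find
\[
(X^3-x^3)^{2/3}+(Y^3-y^3)^{2/3}+2xy\le1 .
\]
So \eqref{eq:contra} forces $C\ge xy$. Positivity of the heat kernel gives $C<Sxy/\mu=3Mxy$. Hence $M>1/3$, and $\kappa<0.931$ by \eqref{eq:kappa}.

\emph{Step 2: $C<XY/5$.} Let $z=e^{-\pi^2\tau}$ and $\beta=3z/(1-z)$. H\"older's inequality gives $\norm f_{1-z}\ge x(x/X)^\beta$, and likewise for $g$. By \eqref{eq:hyper}, $\langle f,e^{\tau\Delta}g\rangle\ge xy\,\zeta^\beta$. Thus
\[
C\le3M\,XY\int_0^1\zeta(1-\zeta^\beta)\,\kappa z^{\kappa-1}\di z .
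\]
The function $\zeta(1-\zeta^\beta)$ is nondecreasing for $\zeta\le1/5$, because $(1+\beta)5^{-\beta}\le1$. It follows that
\begin{equation}\label{eq:cross}
C\le3M(1-\eta)\max\{xy,XY/5\},\qquad\eta=\int_0^1125^{-z/(1-z)}\kappa z^{\kappa-1}\di z .
\end{equation}
We have $\log125\le2/(j\,0.41^j)$ for all $j\ge1$. Comparing the power series of the logarithms, we get $125^{-z/(1-z)}\ge(1-z/0.41)_+^2$. Consequently
\[
\eta\ge\frac{2\cdot0.41^\kappa}{(\kappa+1)(\kappa+2)}\ge0.341-0.67\,(\kappa-\tfrac12),
\]
where we bounded a convex function by its tangent at $1/2$. By \eqref{eq:kappa} and concavity on $[0.5,0.931]$,
\[
\frac1{3M}\ge\Big(\frac\kappa{0.931}\Big)^{2/3}\ge0.660+0.78\,(\kappa-\tfrac12).
\]
The last two bounds add up to more than one, so $3M(1-\eta)<1$. Since $C\ge xy$, \eqref{eq:cross} now implies $C<XY/5$.

\emph{Step 3: contradiction.} Let $a=\sqrt X$ and $b=\sqrt Y$. Then $a^3+b^3=1$, and by symmetry we may assume $b\le2^{-1/3}<0.8$. By concavity, $(X^3-x^3)^{2/3}\le a^4-\frac23x^3/a^2$, and likewise for $Y$. By H\"older's inequality and $M>1/3$,
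\[
\frac23\Big(\frac{x^3}{a^2}+\frac{y^3}{b^2}\Big)\ge\frac23\,\frac{M^3}{(a+b)^2}\ge\frac2{81\cdot2^{4/3}}>0.009 .
\]
So \eqref{eq:contra} and Step 2 give $a^4+b^4+\frac25a^2b^2>1.009$. But $a^4\le(1-b^3)(1-b^3/3)$ and $a^2\le1-2b^3/3$. Since $b^6/3\le4b^5/15$, these bounds give
\[
a^4+b^4+\tfrac25a^2b^2\le1+\tfrac25b^2-\tfrac43b^3+b^4 .
\]
On $[0,0.8]$ the right side is largest at $b=(1-5^{-1/2})/2$, where it is less than $1.0083$. This is a contradiction.
\end{proof}

\section{Cubes in high dimensions}\label{sec:high}

The test function $\cos(\pi x_1)$ and H\"older's inequality give $G_Q(d)\le\pi^2$. For point ii) we need an accurate lower bound on $G(d)$, which we take from the sharp inequalities of Del Pino and Dolbeault.

\begin{lemma}\label{lem:DD}
For $d\ge3$,
\[
G(d)\ge\frac{\pi d^3}{d+2}\Big(\frac{2d+2}{d+2}\Big)^{4/d}\Big(\frac{\Gamma(d/2+2)}{\Gamma(d+2)}\Big)^{2/d}.
\]
\end{lemma}

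\begin{proof}
Let $A=\int|\nabla u|^2$, $N=\int|u|^{2+2/d}$ and $P=\int|u|^p$. Since $\int u^2\ge N^2/P$, we have $G(d)\ge\inf AN^{4/d}P^{-1-2/d}$. By \cite{DD} this infimum is attained at $u=(1+|x|^2)^{-d/2}$. For that function
\[
P=\pi^{d/2}\,\frac{\Gamma(d/2+2)}{\Gamma(d+2)},\qquad N=\frac{2d+2}{d+2}\,P,\qquad A=d^2(N-P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
By \cite{BVV1}, only the strict inequality has to be proved.

Let $d\ge12$. The middle factor in Lemma~\ref{lem:DD} is at least $1+2/d$. The last factor is at least $4/(3d+8)$, by $\Gamma'/\Gamma\le\log$ and Jensen's inequality. Hence $G(d)/4\ge\pi d^2/(3d+8)>\pi^2$.

In the remaining dimensions the lemma gives
\[
G(9)/4>8.32,\qquad G(10)/4>9.38,\qquad G(11)/4>10.4>\pi^2 .
\]
For $d=10$, the quotient of $\cos(\pi x_1)$ is $\pi^{5/2}\Gamma(2.2)/(2^{1.2}\Gamma(1.7))<9.24$.

For $d=9$, where $p=22/9$, take $u=\frac{\sqrt2}3\sum_i\cos(\pi x_i)$. Its quotient is $\pi^2/\int|u|^p$, and its characteristic function is $\phi(t)=J_0(\sqrt2\,t/3)^9$. For $y=t^2/18\le5/9$,
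\begin{align*}
e^yJ_0(2\sqrt y)&\ge\Big(1+y+\frac{y^2}2+\frac{y^3}6\Big)\Big(1-y+\frac{y^2}4-\frac{y^3}{36}\Big)\\
&\ge1-\frac{y^2}4-\frac{y^3}9-\frac{5y^4}{72}\ge1-\frac{y^2}3 .
\end{align*}
Since $J_0\ge-1/2$ everywhere, we obtain for all $t$
\[
\phi(t)\ge e^{-t^2/2}\Big(1-\frac{t^4}{100}\Big)-2^{-9}\,1_{\{t^2>10\}} .
\]
We insert this bound into the classical formula, valid for $2<p<4$,
\[
\int|u|^p=C_p\int_0^\infty\Big(\phi(t)-1+\frac{t^2}2\Big)\frac{\di t}{t^{p+1}},\qquad C_p=\frac2\pi\,\Gamma(p+1)\Big|\sin\frac{\pi p}2\Big| .
\]
In our case $C_p<4$. The standard Gaussian has absolute $p$-th moment $m_p=2^{p/2}\pi^{-1/2}\Gamma(\frac{p+1}2)>1.2017$. Writing the formula for a Gaussian and differentiating twice in the variance gives $C_p\int_0^\infty t^{3-p}e^{-t^2/2}\di t=p(p-2)m_p$. Therefore
\[
\int|u|^p\ge m_p\Big(1-\frac{p(p-2)}{100}\Big)-0.0004>1.188,
\]
and $G_Q(9)<\pi^2/1.188<8.31$.
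\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
We use a continuous form of the IMS localization employed in \cite{BVV2}. Extend $u\in H^1(Q_d)$ by even reflection to the torus $\mathbb T=\R^d/2\mathbb Z^d$. Let $\chi(x)=\prod_i\cos(\pi x_i/2)$ on $[-1,1]^d$, extended by zero, and let $u_y=\chi(\cdot-y)u\in H^1(\R^d)$. With the norms of $u$ taken on $Q_d$, we have
\[
\int_{\mathbb T}\norm{u_y}_2^2\di y=2^d\norm u_2^2,\qquad
\int_{\mathbb T}\norm{\nabla u_y}_2^2\di y=2^{d-2}\mathcal E(u),
\]
where $\mathcal E(u)=4\norm{\nabla u}_2^2+d\pi^2\norm u_2^2$. Minkowski's inequality gives $\int_{\mathbb T}\norm{u_y}_r^2\di y\ge2^{2d/r}\norm u_r^2$ for $r\ge2$.

Apply \eqref{eq:GNS} to $u_y$, raise it to the power $2/p$, and integrate in $y$ using H\"older's inequality. For $d\ge3$, integrate Sobolev's inequality for $u_y$ as well. With $r=2d/(d-2)$, the results are
\begin{equation}\label{eq:IMS}
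G(d)\norm u_p^p\le\mathcal E(u)\norm u_2^{4/d},\qquad S_d\norm u_r^2\le\mathcal E(u).
\end{equation}
If $u$ has zero average, then $\mathcal E(u)\le(d+4)\norm{\nabla u}_2^2$. Hence $G_Q(d)\ge G(d)/(d+4)$.

Next choose $\tau$ with $e^{2\pi^2\tau}=r-1$, so that $d\pi^2\tau\le3$. By the spectral theorem, $h=u-e^{\tau\Delta}u$ satisfies $\norm{\nabla h}_2\le\norm{\nabla u}_2$ and $\norm h_2^2\le\tau\norm{\nabla u}_2^2$. For $u$ of zero average, \eqref{eq:hyper} and \eqref{eq:IMS} then give
\[
\norm u_r\le\norm u_2+\norm h_r\le\big(\pi^{-1}+\sqrt{7/S_d}\,\big)\norm{\nabla u}_2 .
\]
Since $\norm u_p^p\le\norm u_2^{4/d}\norm u_r^2$, we get $G_Q(d)\ge(\pi^{-1}+\sqrt{7/S_d})^{-2}$. This tends to $\pi^2$, because $S_d\to\infty$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:iso} (Isoperimetry in $Q_4$)}

Pedrosa and Ritor\'e \cite{PR} proved that the isoperimetric regions of the slab $[0,1]\times\R^n$, $2\le n\le7$, are half-balls or cylinders. Apply this to the set $\{(t,x):\omega_n|x|^n<2^nh(t)\}$, where $h\ge0$ is Lipschitz with average $\bar h$. The result is
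\begin{equation}\label{eq:PR}
\int_0^1\sqrt{h'^2+c_n^2h^{2-2/n}}\di t\ge\min\big\{c_{n+1}\bar h^{\,n/(n+1)},\,c_n\bar h^{\,1-1/n}\big\}.
\end{equation}
We combine \eqref{eq:PR} with the slicing inequality used in \cite{Mi2}. As in \cite{DLL}, we slice in a direction in which the normal is small on average.

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
We bound $I_4$ at two volumes and then interpolate. Let $E\subset Q_4$ have volume $V$ and relative perimeter $P$. By approximation we may assume that $E$ is polyhedral, and that no facet of its relative boundary is parallel to a face of the cube.

The unit normal satisfies $\sum_i|\nu_i|\le2$. So for some $i$ the integral of $|\nu_i|$ over the relative boundary is at most $P/2$. Let $g(t)$ be the volume of the section $E\cap\{x_i=t\}$, and let $[a,b]$ be the range of $g$. The function $g$ is Lipschitz with average $V$, and the coarea formula gives
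\begin{equation}\label{eq:slice}
b-a\le\int_0^1|g'|\di t\le\frac P2,\qquad P\ge\int_0^1\sqrt{g'^2+I_3(g)^2}\di t .
\end{equation}

\emph{For $V=0.034$ we have $P\ge c_4V^{3/4}$.} Otherwise $b\le V+P/2<0.153<4\pi/81$, so $I_3(g)=c_3g^{2/3}$ by \eqref{eq:I3}. Since $c_3V^{2/3}>c_4V^{3/4}$, \eqref{eq:slice} and \eqref{eq:PR} with $n=3$ give a contradiction.

\emph{For $V=0.13$ we have $P\ge0.567$.} Suppose not, and let $\sigma=\pi/192$. The minimum of $c_3^2v^{4/3}-\pi v$ is $-\pi\sigma$. By \eqref{eq:I3},
\[
I_3(v)^2\ge\pi(v-\sigma)\qquad\text{for }v\le1/\pi+\sigma=0.3346\ldots
\]
If $b\le1/\pi+\sigma$, we use \eqref{eq:PR} with $n=2$ and $h=(g-\sigma)_+$. As $\bar h>0.1136$, we get $P\ge c_3\cdot0.1136^{2/3}>0.567$, which is excluded.

Hence $b>0.3346$. Since $b-a<0.2835$ and $a\le V$, we have $0.051<a\le0.13$, $b<1/2$ and $I_3(b)=1$. On $[0.05,0.13]$ the concave function $I_3$ satisfies $I_3(a)\ge0.145+3.65a$, as one checks at the endpoints. Bounding $I_3$ from below by its chord over $[a,b]$, we find
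\[
L:=\int_0^1I_3(g)\di t\ge1-\big(1-I_3(a)\big)\frac{b-V}{b-a}\ge1-\frac{(0.855-3.65a)(a+0.1535)}{0.2835}.
\]
The right side increases with $a$ for $a\ge0.05$. If $a\le0.1$, then $L\ge0.5175$ and $b-a\ge0.2346$. If $a>0.1$, then $L\ge0.56$ and $b-a\ge0.2$. In both cases \eqref{eq:slice} gives $P^2\ge L^2+(b-a)^2>0.567^2$, a contradiction.

\emph{Interpolation.} For $v\ge0.3$ the lemma follows from Hadwiger's bound in \eqref{eq:HBM}, because $c_4^4(1-v)/v<4^4$. For $v\le0.3$ we must show that the concave function $\psi=(I_4/c_4)^{4/3}$ lies above $\psi_*(v)=v(1-v)^{5/3}$. The two estimates above and \eqref{eq:HBM} give
\[
\psi(0.034)\ge0.034,\qquad\psi(0.13)\ge0.1093,\qquad\psi(0.3)\ge0.184 .
\]
On $[0,0.034]$, concavity yields $\psi(v)\ge v\ge\psi_*(v)$. The function $\psi_*$ is concave on $[0,3/4]$, so it lies below its tangents there. Its tangent at $1/15$ is less than $0.0338$ at $v=0.034$, and less than $0.1092$ at $v=0.13$. Its tangent at $0.19$ is less than $0.1081$ at $v=0.13$, and less than $0.181$ at $v=0.3$. These two lines therefore separate $\psi$ from $\psi_*$ on $[0.034,0.13]$ and $[0.13,0.3]$, respectively.
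\end{proof}

\end{document}
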